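\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\da}{\mathbf{a}}
\newcommand{\dg}{\mathbf{g}}
\newcommand{\res}{{\upharpoonright}}

\title[Biinterpretability fails for Turing ideals]{The biinterpretability conjecture for Turing ideals is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Turing degrees, biinterpretability, automorphisms, initial segments, strong minimal covers, Demuth randomness}

\begin{document}

\begin{abstract}
We refute a conjecture of {\sc Slaman} and {\sc Woodin}: an ideal of the Turing degrees that contains a $1$-generic degree need not be biinterpretable with its fragment of second-order arithmetic, even with parameters. Such an ideal can be principal and have continuum many automorphisms. The counterexamples come from a general theorem. If a degree is c.e.~traceable or lies below a Demuth random degree, then its lower cone can be extended to an ideal by placing any countable upper semilattice on top of it.
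\end{abstract}

\maketitle

\section{Introduction}
The biinterpretability conjecture of \textsc{Slaman} and \textsc{Woodin} has two parts \cite[Question 1.3]{questions}. Part (a) says that the partial order $\D$ of the Turing degrees is biinterpretable with second-order arithmetic. This is equivalent to the rigidity of $\D$ (see \cite{slaman}), which was recently proved in \cite{openai}. Part (b) says that every ideal $\I$ of $\D$ containing a $1$-generic degree is biinterpretable with the fragment of second-order arithmetic whose sets are those with degree in $\I$. There is evidence for part (b). The parameters needed for coding can be found below a $1$-generic degree \cite{gm}, and the degrees below $\mathbf{0}'$ are biinterpretable with arithmetic up to the double jump \cite{shore}.

We show that part (b) is false. There is a principal ideal containing a $1$-generic degree in which every finite tuple is fixed by a non-trivial automorphism. The same ideal contains degrees whose sets cannot be coded in it at all. Almost every degree belongs to such an ideal.

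The counterexamples consist of the lower cone of a degree $\da$ with a prescribed semilattice on top. For $\da=\mathbf{0}$, \textsc{Lachlan} and \textsc{Lebeuf} showed that every countable upper semilattice with a least element can be prescribed \cite{ll}. Relativizing their theorem controls the new degrees above $\da$, but does not exclude new degrees incomparable with $\da$. Excluding these has been studied for the two-element semilattice, where it amounts to finding a strong minimal cover of $\da$. Strong minimal covers exist for all c.e.~traceable degrees \cite{ish}, for some $1$-generic degrees \cite{kumabe}, for all $2$-random degrees \cite{bl} and for all degrees below those \cite{bdl}; see also \cite{lewis}. Adding a new greatest element, however, creates no new automorphism.

Our main theorem replaces the two-element semilattice by an arbitrary countable one. It also weakens $2$-randomness to Demuth randomness, which improves the results of \cite{bl,bdl} already for strong minimal covers.

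\section{Preliminaries}
By a \emph{semilattice} we mean an upper semilattice with a least element $0$, and subsemilattices have to contain $0$. A finite semilattice $\K$ is a lattice. We write $\wedge$ for its meet and $1_\K$ for its greatest element. An \emph{ideal} of $\D$ is a non-empty subset closed downwards and under joins, and we regard it as a partial order. The lower cone of $\da$ is $\D(\leq\da)$. We fix an enumeration $(\Phi_e)_{e\in\N}$ of the Turing functionals, and write $\lambda$ for the uniform measure on Cantor space.

\begin{definition}
Let $\LL$ be a semilattice. An \emph{$\LL$-extension} of a degree $\da$ is an ideal of the form $\D(\leq\da)\cup\{\dg_x\mid x\in\LL\}$, where $\dg_0=\da$, and $\dg_x\leq\dg_y$ iff $x\leq y$.
\end{definition}

For $\LL=\{0,1\}$ this says that $\dg_1$ is a \emph{strong minimal cover} of $\da$.

A set $A$ is \emph{c.e.~traceable} if there is a computable $h$ with the following property: for every function $f\leq_T A$ there are uniformly c.e.~sets $V_n$ with $|V_n|\leq h(n)$ and $f(n)\in V_n$ for all $n$.

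A \emph{Demuth test} is a sequence of effectively open sets $V_n$ with $\lambda(V_n)\leq 2^{-n}$, such that an index for $V_n$ has a computable approximation whose number of changes is bounded by a computable function of $n$. A set is \emph{Demuth random} if it belongs to only finitely many $V_n$ for each Demuth test. Every $2$-random set is Demuth random, and by a theorem of \textsc{Kurtz} and \textsc{Kautz} every $2$-random set computes a $1$-generic set. Both facts can be found in \cite{dh}.

The \emph{fragment} of an ideal $\I$ is the two-sorted structure
\[(\N,\ \{X\subseteq\N\mid\deg(X)\in\I\},\ +,\ \times,\ \in).\]
Biinterpretability of $\I$ with its fragment requires a first-order scheme by which tuples from $\I$ code copies of structures $(\N,+,\times,X)$. Every $X$ with degree in $\I$ has to be coded, and the relation ``$\bar{\mathbf{p}}$ codes a set of degree $\mathbf{d}$'' has to be definable in $\I$. In biinterpretability \emph{with parameters}, these definitions may use a fixed finite tuple $\bar{\mathbf{q}}$. We only need two consequences of this weaker notion:
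\begin{enumerate}
\item[(B1)] There is a finite tuple $\bar{\mathbf{q}}$ in $\I$ that is fixed by no automorphism of $\I$ other than the identity.
\item[(B2)] For every $X$ with degree in $\I$, the structure $(\N,+,\times,X)$ is interpretable in $\I$ with parameters.
\end{enumerate}
To see (B1), note that an automorphism fixing $\bar{\mathbf{q}}$ sends a code for $X$ to a code for $X$, and therefore fixes $\deg(X)$.

\section{The spaces}
Throughout this section $\K$ is a finite semilattice and $A\subseteq\N$ is a fixed set. We use the method of lattice tables and uniform splitting trees, for which see \cite{ll,lerman,kh}. Since we will insert further steps into the construction, we give complete proofs in the form we need.

\begin{definition}
A \emph{$\K$-space} is a finite non-empty set $Y$ with equivalence relations $\equiv_x$ for $x\in\K$, such that $\equiv_0$ has a single class and $\equiv_{x\vee y}$ is the intersection of $\equiv_x$ and $\equiv_y$. An \emph{embedding} of $\K$-spaces is an injection that preserves and reflects every $\equiv_x$.
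\end{definition}

The two conditions say that for all $\alpha,\beta\in Y$ there is an element $[\alpha,\beta]\in\K$ such that $\alpha\equiv_x\beta$ iff $x\leq[\alpha,\beta]$. We do not require $\equiv_{1_\K}$ to be equality. Hence, if $\K$ is a subsemilattice of $\K'$, every $\K'$-space is also a $\K$-space. A disjoint union of two $\K$-spaces becomes a $\K$-space if we put $[\alpha,\beta]=0$ for points from different parts.

The next lemma is a form of the gluing construction that goes back to \textsc{J\'onsson} \cite{jonsson}.

\begin{lemma}\label{lem:chain}
Let $X,Y$ be $\K$-spaces. Let $\mu\neq\nu$ in $X$ and $\alpha\neq\beta$ in $Y$ satisfy $[\alpha,\beta]\leq[\mu,\nu]$. Then $X$ is a subspace of a $\K$-space $Z$ with embeddings $f_1,f_2,f_3:Y\to Z$ such that
\[\mu=f_1(\alpha),\quad f_1(\beta)=f_2(\alpha),\quad f_2(\beta)=f_3(\alpha),\quad f_3(\beta)=\nu.\]
\end{lemma}

\begin{proof}
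Let $B_0=X$, let $B_i=f_i(Y)$ for $i=1,2,3$ be new copies of $Y$, and make exactly the four displayed identifications. The four blocks form a cycle, glued at the points $\mu$, $\zeta_1=f_1(\beta)$, $\zeta_2=f_2(\beta)$ and $\nu$. On their union $Z$, let $\equiv_x$ be the equivalence relation generated by the relations $\equiv_x$ of the blocks. Put $y=[\alpha,\beta]$.

A class of a block that contains no gluing point remains a class of $Z$. If $x\leq y$, then the two gluing points of each block are equivalent in that block, and the four classes containing gluing points merge into one. If $x\nleq y$, then the two gluing points are inequivalent in each of $B_1,B_2,B_3$. In this case the class of $\zeta_1$ meets only $B_1,B_2$, and that of $\zeta_2$ meets only $B_2,B_3$. The class of $\mu$ meets only $B_0,B_1$ and that of $\nu$ only $B_0,B_3$, except that these two merge when $\mu\equiv_x\nu$ in $X$. In all cases no two classes of the same block are merged, so each block keeps its relations.

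It remains to exhibit $[u,v]$ for points $u,v$ not in a common block. By the description above, we may take
\[[u,v]=\begin{cases}
[u,\zeta]\wedge[\zeta,v] & \text{if $u,v$ lie in adjacent blocks glued at $\zeta$},\\
[u,\mu]\wedge[\mu,\nu]\wedge[\nu,v] & \text{if } u\in B_1,\ v\in B_3,\\
[u,\mu]\wedge y\wedge[\zeta_1,v] & \text{if } u\in B_0,\ v\in B_2.
\end{cases}\]
\end{proof}

By repeated use of Lemma \ref{lem:chain} and of disjoint unions, we obtain a computable sequence $U_0\subseteq U_1\subseteq\cdots$ of $\K$-spaces, each a subspace of the next, with the following properties. We take the points to be natural numbers.
\begin{enumerate}
\item[(U0)] $U_0$ consists of two points $\circ,\bullet$ with $[\circ,\bullet]=0$.
\item[(U1)] Every $\K$-space with at most $n$ points embeds into $U_n$.
\item[(U2)] If $Y$ has at most $n$ points, and $\mu,\nu\in U_n$ and $\alpha,\beta\in Y$ are as in Lemma \ref{lem:chain}, then there are embeddings $f_1,f_2,f_3:Y\to U_{n+1}$ as in that lemma.
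\end{enumerate}
We fix such a sequence for each $\K$, and write $U_n^\K$ when necessary.

Let $P_\K=\prod_n U_n$. A \emph{string} is a finite initial segment of an element of $P_\K$. The relations $\equiv_x$ apply coordinatewise to sequences of equal length. For $p\in P_\K$, let $p/x$ be the sequence whose $n$th entry is the least element of $U_n$ that is $\equiv_x p(n)$. We use the same notation for strings. Then $p/0$ is computable and
\begin{equation}\label{eq:join}
p/(x\vee y)\equiv_T p/x\oplus p/y.
\end{equation}

A \emph{letter} over a $\K$-space $Y$ is a map from $Y$ to some $U_i$ that is either constant or an embedding. A \emph{word} $w$ over $Y$ is a finite sequence of letters. For $\alpha\in Y$, we write $w(\alpha)$ for the sequence of their values at $\alpha$.

\begin{definition}
Let $\K$ be a subsemilattice of a finite semilattice $\K'$. A \emph{substitution} is a map $S:P_{\K'}\to P_\K$ of the form
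\[S(p)=w_0(p(0))\,w_1(p(1))\,w_2(p(2))\cdots.\]
Here $w_n$ is a word over the $\K$-space $U_n^{\K'}$ containing at least one embedding, the letter at position $i$ of the concatenation maps into $U_i^\K$, and the sequence $(w_n)_{n\in\N}$ is $A$-computable.
\end{definition}

For example, $p\mapsto\sigma p$ is a substitution from $P_\K$ to itself for every string $\sigma$. Letters preserve $\equiv_x$ and embeddings reflect it. Thus for every substitution $S$ and every $x\in\K$ we have
\begin{equation}\label{eq:subst}
A\oplus S(p)/x\ \equiv_T\ A\oplus p/x,\quad\text{uniformly in } p.
\end{equation}

\begin{lemma}\label{lem:easy}
\mbox{}
\begin{enumerate}[(1)]
\item If $\K$ is a subsemilattice of a finite semilattice $\K'$, there is a substitution from $P_{\K'}$ to $P_\K$.
\item If $x\nleq y$ in $\K$ and $e\in\N$, there is a string $\sigma$ such that $\Phi_e(A\oplus q/y)\neq q/x$ for all $q\in P_\K$ extending $\sigma$.
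\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w_n$ consist of $|U_n^{\K'}|$ constant letters $\circ$, followed by an embedding provided by (U1).

(2) By (U1) there are $\alpha,\beta\in U_2$ with $[\alpha,\beta]=y$. If $\Phi_e(A\oplus q/y)(2)$ diverges whenever $q(2)=\alpha$, take $\sigma=\circ\circ\alpha$. Otherwise it converges for some such $q$. Let $q'$ result from $q$ by changing the entry at position $2$ to $\beta$. Then $q/y=q'/y$, while $q/x$ and $q'/x$ differ at position $2$. So the computation is wrong for one of $q,q'$, and we take a sufficiently long initial segment of that one.
\end{proof}

\begin{definition}
A \emph{functional} on $P_\K$ is an $A$-computable monotone map $\Psi$ from strings to binary strings such that $\sigma\equiv_{1_\K}\tau$ implies $\Psi(\sigma)=\Psi(\tau)$. We put $\Psi(p)=\bigcup_n\Psi(p\res n)$.

For $x\in\K$, an \emph{$x$-tree} is a functional $T$ for which there are $\ell_0<\ell_1<\cdots$ such that, for all strings $\sigma,\tau$ of length $n$,
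\[|T(\sigma)|=\ell_n,\qquad T(\sigma)=T(\tau)\iff\sigma\equiv_x\tau.\]
\end{definition}

If $T$ is an $x$-tree, then $T(p)=T(p/x)$. Conversely, $\sigma/x$ is an initial segment of $p/x$ whenever $T(\sigma)$ is an initial segment of $T(p)$. Hence
\begin{equation}\label{eq:tree}
A\oplus T(p)\equiv_T A\oplus p/x.
\end{equation}

\begin{proposition}\label{prop:split}
For every functional $\Psi$ on $P_\K$ there is a substitution $S:P_\K\to P_\K$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $\Psi(S(p))$ is finite for all $p$.
\item There are $x\in\K$ and an $x$-tree $T$ with $\Psi(S(p))=T(p)$ for all $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{window} is a pair $(\rho,t)$ of a string and a number $t\leq|\rho|$. Its \emph{nodes} are the strings $\sigma\supseteq\rho$ with $\sigma(i)\in U_{i-t}$ for $|\rho|\leq i<|\sigma|$. A window $(\rho',t')$ \emph{refines} $(\rho,t)$ if $\rho'$ is a node of $(\rho,t)$ and $t'\geq t$. In that case every node of $(\rho',t')$ is a node of $(\rho,t)$.

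If $|\Psi(\sigma)|$ is bounded on the nodes of some window $(\rho,t)$, then $S(p)=\rho p$ satisfies (a). So assume that this never happens. Then every node of a window can be extended, within that window, to make its output as long as we like. Whether a tail may be appended to a node depends only on the length of the node. Hence the outputs of finitely many nodes of equal length can be made long by appending one common tail.

A \emph{$y$-splitting} of a window is a pair of nodes $\sigma\equiv_y\tau$ such that $\Psi(\sigma)$ and $\Psi(\tau)$ are incompatible. Let $N(W)$ be the set of $y\in\K$ such that $W$ has no $y$-splitting. This set is closed upwards, contains $1_\K$, and can only grow under refinement. Choose $W=(\rho,t)$ such that $N=N(W)$ has maximal size. Then $N(W')=N$ for every refinement $W'$ of $W$.

Call a word $v$ over $Y$ \emph{allowed} after a node $\sigma$ of $W$ if $\sigma v(\gamma)$ is a node of $W$ for all $\gamma\in Y$. Again this depends only on the length of $\sigma$.

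\begin{enumerate}[(1)]
\item {\bf Claim:} Let $\sigma$ be a node of $W$, and let $\alpha,\beta$ be points of a $\K$-space $Y$ with $[\alpha,\beta]\notin N$. Then there is a word $v$ over $Y$, allowed after $\sigma$, such that $\Psi(\sigma v(\alpha))$ and $\Psi(\sigma v(\beta))$ are incompatible.

Note that $\alpha\neq\beta$, since $1_\K\in N$. Extend $\sigma$ by copies of $\circ$ to some $\sigma'$ with $|\sigma'|\geq|Y|+t+1$. The window $(\sigma',t+1)$ refines $W$, so it has an $[\alpha,\beta]$-splitting $\mu,\nu$.

We pass from $\mu$ to $\nu$ by changing one position at a time. If $\mu(i)\neq\nu(i)$, then $i\geq|\sigma'|$, so both entries lie in $U_{i-t-1}$ and $i-t-1\geq|Y|$. By (U2), the change at position $i$ can be made in three steps. Each step replaces $f(\alpha)$ by $f(\beta)$ for some embedding $f:Y\to U_{i-t}$. All intermediate strings are nodes of $W$ extending $\sigma$.

Append a common tail so that all their outputs are defined at a position where $\Psi(\mu)$ and $\Psi(\nu)$ disagree. Then two consecutive strings have incompatible outputs. They are $\sigma v(\alpha)$ and $\sigma v(\beta)$ for an allowed word $v$ consisting of one embedding and otherwise of constants.

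\item {\bf Claim:} $N=\{y\in\K\mid y\geq x\}$ for some $x\in\K$.

It suffices to show that $N$ is closed under meets. Suppose that $y,z\in N$ and $y\wedge z\notin N$. Consider the $\K$-space $\{\alpha,\gamma,\beta\}$ with $[\alpha,\gamma]=y$, $[\gamma,\beta]=z$ and $[\alpha,\beta]=y\wedge z$. Take $v$ from Claim 1 for the node $\rho$, and append constants to make $\Psi(\rho v(\gamma))$ sufficiently long. This output is then incompatible with $\Psi(\rho v(\alpha))$ or with $\Psi(\rho v(\beta))$. So $W$ has a $y$-splitting or a $z$-splitting, a contradiction.

\item {\bf Claim:} Let $\sigma,\tau$ be nodes of $W$ of equal length, and let $\alpha\not\equiv_x\beta$ in $Y$. Then there is an allowed word $v$ over $Y$ such that $\Psi(\sigma v(\alpha))$ and $\Psi(\tau v(\beta))$ are incompatible.

By Claims 1 and 2 there is an allowed word $u$ such that $\Psi(\sigma u(\alpha))$ and $\Psi(\sigma u(\beta))$ are incompatible. After appending constants to $u$, the output $\Psi(\tau u(\beta))$ is incompatible with one of these two. In the first case take $v=u$. In the second case let $v$ be the word of constants with value $u(\beta)$.
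\end{enumerate}

We now define the words $w_n$ of $S$ by recursion, together with numbers $\ell_{n+1}$, where $\ell_0=0$. For a string $\eta$ of length $n+1$, write $S(\eta)=w_0(\eta(0))\cdots w_n(\eta(n))$, using the part of $w_n$ defined so far. These strings will always be nodes of $W$.

The word $w_0$ begins with the constants of $\rho$, followed by the inclusion map of $U_0$. For $n>0$, the word $w_n$ begins with the inclusion map of $U_n$. This letter is allowed, because its position is at least $|\rho|+n\geq t+n$.

Next we go through all pairs $\eta,\theta$ of strings of length $n+1$ with $\eta(n)\not\equiv_x\theta(n)$. For each pair we use Claim 3 to extend $w_n$ so that $\Psi(S(\eta))$ and $\Psi(S(\theta))$ disagree. Then we choose $\ell_{n+1}>\ell_n$ beyond these disagreements, and append constants so that $|\Psi(S(\eta))|\geq\ell_{n+1}$ for all $\eta$ of length $n+1$. Each step is a terminating search for a word with an $A$-decidable property. Hence $S$ is a substitution.

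Let $T(\eta)=\Psi(S(\eta))\res\ell_{|\eta|}$. If $\eta\equiv_x\theta$, then $S(\eta)\equiv_xS(\theta)$, and $x\in N$ gives $T(\eta)=T(\theta)$. If $\eta(m)\not\equiv_x\theta(m)$ for some $m$, then $T(\eta)$ and $T(\theta)$ disagree below $\ell_{m+1}$. Thus $T$ is an $x$-tree, and (b) holds.
\end{proof}

\section{Main results}
By (\ref{eq:tree}), an $x$-tree determines the degree of $A\oplus T(p)$. For an $\LL$-extension we need to control the degree of $T(p)$ itself. The following property does this. It is an analogue, for uniform trees, of being a tree basis (cf.~\cite{lewis,bl}).

\begin{definition}
A set $A$ has the \emph{coding property} if for every finite semilattice $\K$, every $x\in\K\setminus\{0\}$ and every $x$-tree $T$ there is a substitution $S:P_\K\to P_\K$ with $A\leq_T T(S(p))$ for all $p\in P_\K$.
\end{definition}

\begin{theorem}\label{thm:extension}
Let $A$ have the coding property, let $\LL$ be a countable semilattice, and let $\mathcal{C}$ be a countable set of degrees. Then $\deg(A)$ has an $\LL$-extension with $\dg_x\notin\mathcal{C}$ for all $x\neq0$.
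\end{theorem}

\begin{proof}
We build finite subsemilattices $\{0\}=\K_0\subseteq\K_1\subseteq\cdots$ of $\LL$ and substitutions $S_s:P_{\K_{s+1}}\to P_{\K_s}$. An inverse limit of non-empty compact metric spaces is non-empty. So afterwards we can choose $p_s\in P_{\K_s}$ with $S_s(p_{s+1})=p_s$ for all $s$. We then put
\[\dg_x=\deg(A\oplus p_s/x)\quad\text{for any $s$ with } x\in\K_s.\]
By (\ref{eq:subst}) this does not depend on $s$. More precisely, for $t\leq s$ and $x\in\K_t$, the substitutions chosen before stage $s$ determine $A$-computable procedures that translate $p_s/x$ into $p_t/x$ and back.

There are countably many tasks, of the following four kinds. Each is attended to at some stage $s$, where $s\geq t$ if the task mentions $t$. Only tasks of the first kind change the semilattice.
\begin{enumerate}[(1)]
\item For $x\in\LL$, ensure that $x$ belongs to some $\K_s$.

Let $\K_{s+1}$ be generated by $\K_s$ and $x$, and use Lemma \ref{lem:easy}(1).

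\item For $x\nleq y$ in $\K_t$ and $e\in\N$, ensure that $\Phi_e(A\oplus p_t/y)\neq p_t/x$.

The translations give an index $e'$ such that equality would imply $\Phi_{e'}(A\oplus p_s/y)=p_s/x$. Take $\sigma$ for $e'$ from Lemma \ref{lem:easy}(2), and let $S_s(p)=\sigma p$.

\item For $x\in\K_t\setminus\{0\}$ and a function $f$ computable in a member of $\mathcal{C}$, ensure that $p_t/x\neq f$.

At most one value of $p_s/x$ translates into $f$. As $\circ\not\equiv_x\bullet$, one of the substitutions $p\mapsto\circ p$ and $p\mapsto\bullet p$ excludes that value.

\item For $t,e\in\N$, ensure that if $B=\Phi_e(A\oplus p_t/1_{\K_t})$ is a total binary sequence, then $B\leq_TA$ or $\deg(B)=\dg_x$ for some $x$.

The translations give an index $e'$ with $B=\Phi_{e'}(A\oplus p_s/1_{\K_s})$. Let $\Psi(\sigma)$ be the longest binary string of length at most $|\sigma|$ each of whose bits is computed by $\Phi_{e'}$ from $A\oplus\sigma/1_{\K_s}$ within $|\sigma|$ steps. This is a functional on $P_{\K_s}$. Take $S_s$ from Proposition \ref{prop:split}.

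In case (a), $B$ is not a total binary sequence. In case (b) we have $B=T(p_{s+1})$ for an $x$-tree $T$. If $x=0$, then $B\leq_TA$ by (\ref{eq:tree}). If $x\neq0$, we spend one more stage and take $S_{s+1}$ from the coding property. Then $A\leq_TB$, and (\ref{eq:tree}) gives $\deg(B)=\dg_x$.
\end{enumerate}

Clearly $\dg_0=\deg(A)$. By (\ref{eq:join}) the map $x\mapsto\dg_x$ preserves joins, and hence the order. By the tasks of the second kind it reflects the order. The tasks of the third kind give $\dg_x\notin\mathcal{C}$ for $x\neq0$. Finally, every set computable in some $\dg_y$ occurs as $B$ in a task of the fourth kind. So $\D(\leq\dg_0)\cup\{\dg_x\mid x\in\LL\}$ is closed downwards, and is therefore an ideal.
\end{proof}

It remains to find sets with the coding property. The first argument adapts the use of traces in \textsc{Ishmukhametov}'s construction of strong minimal covers \cite{ish}.

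\begin{proposition}\label{prop:trace}
Every c.e.~traceable set has the coding property.
\end{proposition}

\begin{proof}
Let $A$ be c.e.~traceable with bound $h$, and let $T$ be an $x$-tree with $x\neq0$. Put $k_n=h(n+1)$, $b_0=0$ and $b_{n+1}=b_n+k_n+1$. Let $f(n)$ encode $A(n)$ together with the restriction of $T$ to the strings of length $b_n+k_n$. Then $f\leq_TA$, so $f$ has a trace $(V_n)_{n\in\N}$ bounded by $h$. Let $c_n\in\{\circ,\bullet\}^{k_n}$ encode the position of $f(n+1)$ in the enumeration of $V_{n+1}$. The sequence $(c_n)_{n\in\N}$ is $A$-computable, so
\[S(p)=c_0\,p(0)\,c_1\,p(1)\,c_2\,p(2)\cdots\]
is a substitution.

We compute $f$, and hence $A$, from $B=T(S(p))$, starting with the value $f(0)$. Given $f(n)$, find a string $\sigma$ of length $b_n+k_n$ such that $T(\sigma)$ is an initial segment of $B$. Then $\sigma\equiv_xS(p)\res(b_n+k_n)$. Since $\circ\not\equiv_x\bullet$, the last $k_n$ entries of $\sigma$ determine $c_n$. Enumerating $V_{n+1}$ now yields $f(n+1)$.
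\end{proof}

For a random oracle the decoder cannot learn the tree in this way. It will instead apply a colouring to an initial segment of its input, where the colouring is taken from a short list that serves most oracles. The list comes from the next lemma. As in the measure arguments of \cite{paris,bl,bdl}, we act only when a fixed amount of measure is at stake.

\begin{lemma}\label{lem:list}
Let $E$ and $G_c$ for $c\in\N$ be uniformly effectively open sets, and let $d\geq1$. Suppose that for every clopen $D\subseteq E$ there is a $c$ with $\lambda(D\cap G_c)\geq\lambda(D)/2$. Then, uniformly in these data, we can enumerate a list of fewer than $d$ pairs $(c_j,D_j)$ such that each $D_j\subseteq G_{c_j}$ is clopen and $\lambda(E\setminus\bigcup_jD_j)\leq2/d$.
\end{lemma}

\begin{proof}
Repeatedly search for a $c$ and a clopen $D\subseteq G_c$ such that $\lambda(D)>1/d$ and $D$ is disjoint from the sets already listed. Whenever such a pair is found, list it. The search is effective by compactness, and it succeeds fewer than $d$ times.

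Suppose that the final open set $E\setminus\bigcup_jD_j$ has measure greater than $2/d$. Then so does some clopen subset $D'$. For a suitable $c$ the open set $D'\cap G_c$ has measure greater than $1/d$, so the search would have succeeded once more.
\end{proof}

\begin{theorem}\label{thm:demuth}
Every set computable from a Demuth random set has the coding property.
\end{theorem}

\begin{proof}
Let $A\leq_TR$ with $R$ Demuth random, and let $T$ be an $x$-tree with $x\neq0$. Fix an oracle machine computing a partial map $T^Z$ from each oracle $Z$, such that $T^R=T$. Let $E_m$ be the set of $Z$ for which $T^Z$ is defined on all strings of length at most $m$, and is monotone and satisfies the displayed conditions for an $x$-tree on these strings. The sets $E_m$ are uniformly effectively open and contain $R$. For $Z\in E_m$ we denote the output lengths by $\ell_0^Z<\cdots<\ell_m^Z$. Note that $\ell_i^Z\geq i$.

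We first fix some computable parameters. Put
\[H_0=1,\qquad d_n=2^{n+1}H_n,\qquad H_{n+1}=H_nd_n+1,\]
and let $M_n=\{0,1\}\times\{0,\ldots,d_{n+1}-1\}$ be the set of \emph{messages} of level $n$. Starting with $N_0=1$, choose $k_n$ and $N_{n+1}$ such that
\begin{equation}\label{eq:k}
|M_n|\bigl(1-|M_n|^{-N_n}\bigr)^{2^{k_n}}\leq\tfrac12,\qquad N_{n+1}=N_n2^{k_n}|U_n|.
\end{equation}

A \emph{state} of level $n$ is a pair $(\Sigma,r)$, where $\Sigma$ is a non-empty set of at most $N_n$ strings of a common length $b\geq n$, and $r\geq b+k_n$. The state \emph{fits} $Z\in E_{b+k_n}$ if $\ell^Z_{b+k_n}\leq r$. For $\sigma\in\Sigma$ and $\tau\in\{\circ,\bullet\}^{k_n}$, let $\sigma*\tau$ be $\sigma\tau$ padded with copies of $\circ$ to length $r$. Let
\[\Sigma^+=\{(\sigma*\tau)\alpha\mid\sigma\in\Sigma,\ \tau\in\{\circ,\bullet\}^{k_n},\ \alpha\in U_n\},\qquad m=r+1+k_{n+1}.\]
A \emph{candidate} for this state is a pair $(\chi,r')$ with $\chi:\{0,1\}^r\to M_n$ and $r'\geq m$. It determines a \emph{successor} $(\Sigma^+,r')$, which is a state of level $n+1$. The candidate is \emph{good} for $Z$ if $Z\in E_m$ and the following hold:
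\begin{enumerate}[(i)]
\item The successor fits $Z$, that is, $\ell^Z_m\leq r'$.
\item If $(\Sigma,r)$ fits $Z$, then for every $u\in M_n$ there is a $\tau\in\{\circ,\bullet\}^{k_n}$ with $\chi(T^Z(\sigma*\tau)\res r)=u$ for all $\sigma\in\Sigma$.
\end{enumerate}
The set of $Z$ for which a candidate is good is effectively open, uniformly in the level, the state and the candidate.

\begin{enumerate}[(1)]
\item {\bf Claim:} For every clopen $D\subseteq E_m$, some candidate is good on at least half of the measure of $D$.

By compactness $\ell_m^Z$ is bounded on $D$, so a single $r'$ satisfies (i) throughout $D$. Choose the values of $\chi$ independently and uniformly at random. Fix $Z\in D$ such that $(\Sigma,r)$ fits $Z$, and put
\[O_\tau=\{T^Z(\sigma*\tau)\res r\mid\sigma\in\Sigma\}.\]
If $\tau\neq\tau'$ and $\sigma,\sigma'\in\Sigma$, then $\sigma\tau\not\equiv_x\sigma'\tau'$. So the outputs of these two strings disagree below $\ell^Z_{b+k_n}\leq r$. Hence the $2^{k_n}$ sets $O_\tau$ are pairwise disjoint, and each has at most $N_n$ elements.

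For fixed $u$, the events that $\chi$ has constant value $u$ on $O_\tau$ are therefore independent, and each has probability at least $|M_n|^{-N_n}$. By (\ref{eq:k}), condition (ii) fails with probability at most $1/2$. For the other $Z\in D$ it holds vacuously. Averaging over $D$ yields the required $\chi$.
\end{enumerate}

\noindent By Claim 1 we can apply Lemma \ref{lem:list} to any state of level $n$, with $E=E_m$ and $d=d_n$. This gives the \emph{list} of the state, and an open \emph{remainder} $E_m\setminus\bigcup_jD_j$ of measure at most $2/d_n$.

The \emph{active} states of level $n$ are the state $(\{\circ^n\},n+k_n)$ and, if $n>0$, the successors given by the lists of the active states of level $n-1$. They can be enumerated uniformly in $n$, and by induction there are at most $H_n$ of them.

\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item {\bf Claim:} For all sufficiently large $n$, the list of every active state of level $n$ contains a candidate that is good for $R$.

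Let $V_n$ be the union of the remainders of the active states of level $n$. Then $\lambda(V_n)\leq2H_n/d_n=2^{-n}$. An index for $V_n$ can be computed from these states and their lists, and the enumeration of these data changes at most $H_n(d_n+1)$ times. So $(V_n)_{n\in\N}$ is a Demuth test, and $R\notin V_n$ for large $n$. Since $R$ belongs to every $E_m$, it then lies in one of the sets $D_j$ of each list.
\end{enumerate}

\noindent Choose $n_0\geq1$ such that Claim 2 applies to all $n\geq n_0-1$. By (i) at level $n_0-1$, some active state $(\Sigma_{n_0},r_{n_0})$ of level $n_0$ fits $R$. Suppose that we have an active state $(\Sigma_n,r_n)$ of level $n\geq n_0$ that fits $R$. Let $(\chi_n,r_{n+1})$ be the first candidate on its list that is good for $R$, let $j_n<d_n$ be its position on the list, and put $\Sigma_{n+1}=\Sigma_n^+$. Then $(\Sigma_{n+1},r_{n+1})$ is again active and fits $R$.

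By (ii) we can choose $\tau_n$ for $n\geq n_0$ such that
\begin{equation}\label{eq:message}
\chi_n\bigl(T(\sigma*\tau_n)\res r_n\bigr)=\bigl(A(n-n_0),\ j_{n+1}\bigr)\quad\text{for all }\sigma\in\Sigma_n.
\end{equation}
Whether a candidate is good for $R$ can be decided from $T$. Hence all these sequences can be chosen computably in $A$, and not merely in $R$.

Fix $\sigma_{n_0}\in\Sigma_{n_0}$. For $p\in P_\K$ let $\sigma_{n+1}=(\sigma_n*\tau_n)\,p(n-n_0)$, and let $S(p)=\bigcup_n\sigma_n$. Then $\sigma_n\in\Sigma_n$ for all $n\geq n_0$, and $S$ is a substitution.

Finally, we compute $A$ from $B=T(S(p))$, starting with $(\Sigma_{n_0},r_{n_0})$ and $j_{n_0}$. Given $(\Sigma_n,r_n)$ and $j_n$, we enumerate the list of this state, which needs no oracle. This gives $\chi_n$ and the next state. Since $B\res r_n=T(\sigma_n*\tau_n)\res r_n$, equation (\ref{eq:message}) shows that $\chi_n(B\res r_n)$ reveals $A(n-n_0)$ and $j_{n+1}$.
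\end{proof}

\begin{corollary}\label{cor:main}
Let $\da$ be c.e.~traceable or below a Demuth random degree. Then $\da$ has an $\LL$-extension for every countable semilattice $\LL$. The degrees $\dg_x$ with $x\neq0$ can be chosen outside any given countable set.
\end{corollary}

\begin{corollary}
Every degree below a Demuth random degree has a strong minimal cover.
\end{corollary}

\begin{corollary}
A c.e.~degree has a strong minimal cover iff it has an $\LL$-extension for every countable semilattice $\LL$.
\end{corollary}

\begin{proof}
By \cite{ish}, a c.e.~degree has a strong minimal cover iff it is c.e.~traceable. Now apply Corollary \ref{cor:main}.
\end{proof}

\section{Ideals and second-order arithmetic}
Let $\mathfrak{M}_\omega$ be the lattice consisting of a least element, a greatest element, and a countably infinite antichain between them.

\begin{theorem}\label{thm:counter}
Let $\da$ be c.e.~traceable or below a Demuth random degree. Then $\da$ belongs to a principal ideal $\I$ that has continuum many automorphisms and satisfies neither (B1) nor (B2).
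\end{theorem}

\begin{proof}
Let $A$ have degree $\da$. By Corollary \ref{cor:main}, $\da$ has an $\mathfrak{M}_\omega$-extension $\I$ in which no $\dg_x$ with $x\neq0$ is arithmetical in $A$. This ideal is principal, since $\mathfrak{M}_\omega$ has a greatest element. As a partial order, $\I$ is obtained by placing $\mathfrak{M}_\omega\setminus\{0\}$ above all of $\D(\leq\da)$.

Every permutation of the antichain thus induces an automorphism of $\I$ that fixes all other degrees. This gives continuum many automorphisms. Given a finite tuple $\bar{\mathbf{q}}$, we can exchange two members of the antichain that do not occur in it. So (B1) fails.

The partial order $\I$ has a presentation that is arithmetical in $A$. For $\D(\leq\da)$ we use the indices $e$ with $\Phi_e(A)$ total, preordered by Turing reducibility. For the rest we use a computable copy of $\mathfrak{M}_\omega\setminus\{0\}$. Suppose that $(\N,+,\times,X)$ is interpretable in $\I$ with parameters. Then the domain, the equality and the relations of the interpreted copy are all computable in some finite jump $A^{(k)}$. With this oracle we can find a representative of $n$ by iterating the successor from zero, and then test whether it belongs to the interpreted set. Thus $X\leq_TA^{(k)}$. So (B2) fails for every set whose degree lies in $\I\setminus\D(\leq\da)$.
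\end{proof}

\begin{corollary}
There is a principal ideal of the Turing degrees that contains a $1$-generic degree, is not rigid, and is not biinterpretable with its fragment of second-order arithmetic, even with parameters. Every $2$-random degree belongs to such an ideal.
\end{corollary}

\begin{proof}
A $2$-random degree is Demuth random and bounds a $1$-generic degree, so Theorem \ref{thm:counter} applies.
\end{proof}

For the failure of (B2) alone, it suffices to have one strong minimal cover of $\da$ that is not arithmetical in $\da$. This part of the argument is therefore close to the earlier constructions in \cite{ish,bl}, although we have not found it stated. The automorphisms require Corollary \ref{cor:main} for semilattices that are not chains.

\section{Summary}
The table shows which degrees admit the extensions considered above. The last column follows from a theorem of \cite{djs}: if $\da$ is array noncomputable, then for every $\mathbf{c}>\da$ there is some $\mathbf{b}<\mathbf{c}$ with $\da\vee\mathbf{b}=\mathbf{c}$. Such a $\mathbf{b}$ is incomparable with $\da$, so $\da$ has no $\LL$-extension unless $\LL=\{0\}$.
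\[\begin{array}{l|ccc}
 & \text{c.e.} & \text{below a} & \text{array}\\
 & \text{traceable} & \text{Demuth random} & \text{noncomputable}\\
\hline
\text{Strong minimal cover?} & \textsc{Yes} & \textsc{Yes} & \textsc{No}\\
\text{All countable $\LL$-extensions?} & \textsc{Yes} & \textsc{Yes} & \textsc{No}
\end{array}\]
The entries in the middle column and the second entry in the first column are proved here. They show that containing a $1$-generic degree makes an ideal neither rigid nor biinterpretable with its fragment. They do not decide the special case of the ideal $\D(\leq\mathbf{0}')$.

\end{document}
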